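\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cO{{\mathcal O}}
\newcommand\bbC{{\mathbb C}}
\newcommand\bbP{{\mathbb P}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fn{{\mathfrak n}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{AMPLE SUBSHEAVES OF THE TANGENT BUNDLE: A SHORT PROOF OF LIU'S THEOREM}
\author{Claude}
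\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of J.~Liu, the only ample coherent subsheaves of positive rank of
tangent bundles of projective manifolds are $T_{\bbP^n}$ and
$\cO_{\bbP^n}(1)^{\oplus r}$. We prove this directly, using the minimal rational
curves through one point and the Kawamata--Viehweg vanishing theorem. None of
the earlier characterizations of $\bbP^n$ is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Positivity of the tangent bundle singles out projective space among all
projective manifolds. The model for such statements is Mori's solution of
Hartshorne's conjecture.

\begin{thmA}[\cite{Mor79}]
A projective manifold with ample tangent bundle is a projective space.
\end{thmA}

Over $\bbC$, it is enough for a part of $T_X$ to be ample. Wahl \cite{Wah83}
treated invertible subsheaves, and Campana and Peternell \cite{CP98} treated
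locally free subsheaves of corank at most two. Andreatta and Wi\'sniewski then
removed the condition on the rank.

\begin{thmB}[\cite{AW01}]
If $\cE\neq0$ is an ample locally free subsheaf of the tangent bundle of an
$n$-dimensional projective manifold $X$, then $X\cong\bbP^n$, and $\cE$ is either
$T_{\bbP^n}$ or a direct sum of copies of $\cO_{\bbP^n}(1)$.
\end{thmB}

Araujo \cite{Ara06} gave a unified proof of these results. Local freeness was
shown to be superfluous by Aprodu, Kebekus and Peternell \cite{AKP08} when
$\rho(X)=1$, and by Liu in general. This note gives a simpler proof of Liu's
result.

\begin{thm}[{\cite[Theorem 1.1]{Liu19}}]\label{main}
Let $\cF$ be an ample coherent subsheaf of rank $r>0$ of the tangent bundle of an
$n$-dimensional projective manifold $X$. Then $X\cong\bbP^n$, and either
$\cF=T_X$ or $\cF\cong\cO_{\bbP^n}(1)^{\oplus r}$.
\end{thm}

Applying this to the image of a morphism gives the following statement. It was
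conjectured by Litt \cite{Lit17}, who reduced to it the classification of
manifolds with a $\bbP^r$-bundle as an ample divisor (see \cite[\S 5]{Liu19}).

\begin{cor}
A projective manifold $X$ is a projective space as soon as some ample vector
bundle maps non-trivially to $T_X$.
\end{cor}

Liu's proof, the only one we know, starts from Araujo's $\bbP^k$-bundle structure
on an open subset of $X$ \cite{Ara06,ADK08}, which rests on theorems of Kebekus
\cite{Keb02} and of Hwang and Mok \cite{HM04}. It applies \cite{AKP08} and
Theorem~B to the fibers. It then studies the degenerate leaves of the foliation
defined by $\cF$, by means of the reduced fiber theorem and Campana's weak
positivity theorem \cite{Cam04}.

We use none of these results, nor Theorem~A or Wahl's theorem. We construct no
fibration and no family of leaves, and the locus where $\cF$ is not locally free
plays no role. The argument has three steps.
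\begin{enumerate}
\item The minimal rational curves through a very general point $x$ sweep out the
image of a finite morphism $g\colon\bbP^k\to X$ to which $\cF$ is tangent
(Proposition~\ref{sweep}).
\item On $\bbP^k$ the theorem is elementary (Lemma~\ref{projective}). It provides
a linear subspace $\Lambda\subset\bbP^k$ along which the vector fields of $\cF$
span exactly $T_\Lambda$.
\item The image $g(\Lambda)$ is an irreducible component of a degeneracy locus of
$\cF\to T_X$ (Section~\ref{loci}).
\end{enumerate}
There are only finitely many such components. So $x$ is joined to one of finitely
many fixed points by the image of a line, and this forces $k=n$.

Several ingredients have precedents. Step (i) is a variant of
\cite[Lemma 3.3 and \S 4]{Ara06}, and it ends with an argument of Mori
(cf.~\cite[V.3.7.8]{Kol96}). The difference is that we get smoothness from a
non-vanishing derivation, in the spirit of \cite{Sei67} and \cite{Wah83}, and not
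from the variety of minimal rational tangents. The cohomology class in Step (iii)
is the one that Esteves and Kleiman \cite{EK03} attach to a Pfaff field. Druel
used it for foliations with a compact leaf \cite[Proposition 3.1]{Dru19}. He had
shown earlier that the anticanonical class of such a foliation is not nef and big
\cite[Theorem 7.2]{Dru17}. Taking traces of linear parts along a singular locus,
as in Proposition~\ref{zero}, is a familiar device for foliations by curves
(cf.~\cite{BM16}). The observation that shortens the proof is that these two
arguments can be run on the degeneracy loci of $\cF\to T_X$, where they replace
the whole study of degenerate leaves.

\medskip
\noindent\textbf{Convention.} The ground field is $\bbC$, varieties and manifolds
are irreducible, and sheaves are coherent. The stalk of $\cG$ at $y$ is $\cG_y$
and its fiber is $\cG(y)$. Throughout, $X$ and $\cF$ are as in
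Theorem~\ref{main}, and $A$ is an ample line bundle on $X$. For $0\leq s\leq n$,
the \emph{degeneracy locus} $D_s$ is the reduced closed subset
\[
D_s=\{y\in X \mid \cF(y)\to T_X(y)\text{ has rank at most }s\}.
\]
Since $r>0$, we have $D_0\neq X$.

\section{Ample sheaves and rational curves}

\subsection*{Ample sheaves}
A sheaf $\cG$ on a projective variety is \emph{ample} if the tautological line
bundle on $\operatorname{Proj}(\Sym\cG)$ is ample. We need the following
standard properties \cite{Kub70}.
\begin{enumerate}
\item[(A1)] Ampleness passes to quotients and to pull-backs by finite morphisms.
\item[(A2)] If $\cG$ is ample and $B$ is a line bundle, then
$\Sym^m\cG\otimes B^{-1}$ is globally generated for $m\gg0$.
\end{enumerate}
By (A1), an ample sheaf on a smooth projective curve has no non-zero morphism to
a line bundle of degree $\leq0$. In particular, an ample sheaf $\cG$ on $\bbP^1$
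is the direct sum of a torsion sheaf and line bundles of positive degree, so
$H^1(\bbP^1,\cG\otimes\cO(-2))=0$.

Regard $\bbP^k$ as the space of lines in $V=\bbC^{k+1}$. For a subspace
$0\neq L\subsetneq V$, the Euler map $V\otimes\cO(1)\to T_{\bbP^k}$ identifies
$L\otimes\cO(1)$ with a subsheaf of $T_{\bbP^k}$. We write
$\Lambda_L\subset\bbP^k$ for the linear subspace defined by $L$.

\begin{lemma}\label{projective}
Every non-zero ample subsheaf $\cG\subsetneq T_{\bbP^k}$ equals $L\otimes\cO(1)$
for some subspace $0\neq L\subsetneq V$.
\end{lemma}

\begin{proof}
We first observe:
\begin{quote}
$(*)$\quad A morphism $\alpha$ from an ample sheaf on a projective space to
$\cO(1)$ is either zero or surjective.
\end{quote}
Indeed, suppose that $\alpha$ vanishes at a point $z$. Its restriction to any
line $\ell$ through $z$ takes values in
$\cO_\ell(1)\otimes\cO_\ell(-z)\cong\cO_\ell$, and is therefore zero. So $\alpha$
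vanishes everywhere.

By Nakayama's lemma, $\cG(z)\to T_{\bbP^k}(z)$ fails to be surjective at some
point $z$. Choose a hyperplane $\Lambda_{L'}$ through $z$ whose tangent space
contains the image. By the Euler sequence, the quotient of $T_{\bbP^k}$ by
$L'\otimes\cO(1)$ is the normal bundle $\cO_{\Lambda_{L'}}(1)$. The morphism
$\cG|_{\Lambda_{L'}}\to\cO_{\Lambda_{L'}}(1)$ vanishes at $z$, so it is zero by
$(*)$. Hence $\cG\subset L'\otimes\cO(1)$.

Let $L\subset L'$ be the smallest subspace with $\cG\subset L\otimes\cO(1)$. Each
non-zero linear form on $L$ induces a non-zero morphism $\cG\to\cO(1)$, which is
surjective by $(*)$. Thus $\cG\to L\otimes\cO(1)$ is surjective on every fiber,
and $\cG=L\otimes\cO(1)$.
\end{proof}

\subsection*{Minimal rational curves}
A non-constant morphism $f\colon\bbP^1\to X$ is \emph{free} if $f^*T_X$ is
globally generated. We recall three classical facts.
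\begin{enumerate}
\item[(R1)] If a projective manifold is not uniruled, then its cotangent bundle
is nef on a general complete intersection curve of sufficiently ample divisors
\cite[Corollary 8.6]{Miy87}.
\item[(R2)] Let $\Sigma\subset X$ be a finite set and $x\in X$ a very general
point. Every non-constant $f\colon\bbP^1\to X$ whose image contains $x$ is free.
If the image also meets $\Sigma$, then $f^*T_X$ is ample
\cite[II.3.11]{Kol96}.
\item[(R3)] Suppose that $x$ lies on a rational curve and that all rational
curves through $x$ are free. Consider the scheme of morphisms
$f\colon\bbP^1\to X$ that are birational onto their image and satisfy $f(0)=x$.
Let $M$ be a component whose members have the least possible $A$-degree, and
write $\deg f^*T_X=k+1$ for $f\in M$. Then $M$ is smooth, with tangent spaces
$H^0(\bbP^1,f^*T_X\otimes\cO(-0))$. It is a principal bundle, under
$G=\Aut(\bbP^1,0)$, over a projective manifold $H$ of dimension $k-1$. The
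universal family
\[
\pi\colon U=(M\times\bbP^1)/G\longrightarrow H
\]
is a $\bbP^1$-bundle, and $0\in\bbP^1$ defines a section $\sigma\subset U$. The
evaluation morphism $e\colon U\to X$ sends $\sigma$ to $x$, and only finitely
many fibers of $\pi$ have a given image in $X$. See \cite{Mor79} and
\cite[II.1.7, II.2.14--16]{Kol96}.
\end{enumerate}
On a general complete intersection curve, $\cF\to T_X$ restricts to a non-zero
morphism from an ample sheaf, so $\Omega^1_X$ is not nef there. By (R1), $X$ is
uniruled. Hence there is a rational curve through every point of $X$.

\begin{prop}\label{sweep}
Let $x\in X\setminus D_0$ be a point such that all rational curves through $x$
are free. Then there are an integer $k\geq1$ and a finite morphism
$g\colon\bbP^k\to X$, whose image contains $x$, such that:
\begin{enumerate}
\item $g^*\cO_X(-K_X)\cong\cO_{\bbP^k}(k+1)$;
\item the morphism $g^*\cF\to g^*T_X$ factors through
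$dg\colon T_{\bbP^k}\to g^*T_X$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the notation of (R3). If $k=1$, let $g$ be any member of $M$. The cokernel
of $dg$ is globally generated of degree $0$, hence a trivial bundle. So $g^*\cF$
maps to zero in it, which proves (ii). From now on we assume $k\geq2$.

\smallskip
\emph{Step 1. Every curve contracted by $e$ lies in $\sigma$.}
This is bend and break. Suppose that an irreducible curve $C\not\subset\sigma$ is
contracted. It is not a fiber of $\pi$. Let $S$ be the ruled surface obtained by
pulling back $U$ to the normalization of $\pi(C)$. Its image in $X$ is a surface,
so $A$ pulls back to a nef and big class on $S$. This class is orthogonal to the
section induced by $\sigma$ and to another irreducible curve, lying over $C$. As
$\rho(S)=2$, the Hodge index theorem shows that these two curves are numerically
proportional with negative self-intersection. Then they meet negatively, which is
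absurd.

Let $U\xrightarrow{\varepsilon}W\xrightarrow{g}X$ be the Stein factorization of
$e$. By Step 1 and Zariski's main theorem, $\varepsilon$ contracts $\sigma$ to a
point $w$ of the normal variety $W$, and it induces an isomorphism
$U\setminus\sigma\cong W\setminus\{w\}$.

\smallskip
\emph{Step 2. The morphism $g^*\cF\to g^*T_X$ factors through
$T_W=(\Omega^1_W)^\vee$.}
Let $q\colon M\times\bbP^1\to M$ be the projection, let
$\ev\colon M\times\bbP^1\to X$ be the evaluation, and define
$e_\infty\colon M\to X$ by $e_\infty(f)=f(\infty)$. Put $M_t=M\times\{t\}$ and
$\cG=\ev^*\cF\otimes\cO(-M_0)$. There is an exact sequence
\[
\cG\otimes\cO(-M_\infty)\longrightarrow\cG\longrightarrow
e_\infty^*\cF\longrightarrow0,
\]
whose last term is supported on $M_\infty$. Since $q$ has one-dimensional fibers,
$R^1q_*$ is right exact and commutes with base change for all coherent sheaves.
For $f\in M$ the sheaf $f^*\cF$ is ample, so
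$H^1(\bbP^1,f^*\cF\otimes\cO(-2))=0$. Therefore $R^1q_*$ vanishes on the first
term of the sequence and on its image in $\cG$. It follows that
$q_*\cG\to e_\infty^*\cF$ is surjective. The composite
$q_*\cG\to e_\infty^*\cF\to e_\infty^*T_X$ also factors as
\[
q_*\cG\longrightarrow q_*\bigl(\ev^*T_X\otimes\cO(-M_0)\bigr)=T_M
\xrightarrow{\ de_\infty\ }e_\infty^*T_X .
\]
Hence the image of $e_\infty^*\cF$ lies in the image of $de_\infty$.

The group $G$ is transitive on $\bbP^1\setminus\{0\}$. So $f\mapsto[f,\infty]$ is
a smooth surjection $M\to U\setminus\sigma$, and its composite with $e$ is
$e_\infty$. By faithful flatness, $e^*\cF\to\coker(de)$ is zero on
$U\setminus\sigma$. As $g$ is finite, $dg$ is injective as a morphism of sheaves,
and we obtain the required factorization on $W\setminus\{w\}$. It extends over
$w$, because $W$ is normal of dimension at least two and $T_W$ is reflexive.

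\smallskip
\emph{Step 3. The variety $W$ is smooth.}
Since $x\notin D_0$, there are $\xi\in\cF_x$ and $h\in\cO_{X,x}$ such that
$\xi(h)$ is a unit. By Step 2, $\xi$ lifts to a derivation $\tilde\xi$ of
$\cO_{W,w}$, and $\tilde\xi(g^*h)=g^*\xi(h)$ is a unit. Embed the germ $(W,w)$ in
some $\bbC^N$ and extend $\tilde\xi$ to a holomorphic vector field. This field
preserves the ideal of $W$ and does not vanish at $w$. Its local flow therefore
preserves $W$ and moves $w$. Since $W\setminus\{w\}$ is smooth, so is $W$.

\smallskip
\emph{Step 4. We have $W\cong\bbP^k$.}
Write $K_U=\varepsilon^*K_W+a\sigma$, where $a\sigma$ is the divisor of the
Jacobian of $\varepsilon$. On a general fiber $\ell$ of $\pi$, the morphism
$\varepsilon^*T_W|_\ell\to e^*T_X|_\ell$ is injective. Its cokernel is globally
generated, so has non-negative degree. Thus
\[
2+a=-\varepsilon^*K_W\cdot\ell\leq-e^*K_X\cdot\ell=k+1,
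\]
that is, $a\leq k-1$.

Take coordinates on $W$ centered at $w$. Near any point of $\sigma$, take
coordinates $(t,y_1,\dots,y_{k-1})$ on $U$ with $\sigma=\{t=0\}$. Then
$\varepsilon=tu$ for a $\bbC^k$-valued function $u$, and the Jacobian of
$\varepsilon$ is
\[
t^{k-1}\det\bigl(u+t\,\partial_tu,\ \partial_{y_1}u,\ \dots,\
\partial_{y_{k-1}}u\bigr).
\]
As $a\leq k-1$, the determinant
$\det(u,\partial_{y_1}u,\dots,\partial_{y_{k-1}}u)$ vanishes nowhere on $\sigma$.
Now $u|_\sigma$ is the local expression of the morphism
$N_{\sigma/U}\to T_W(w)\otimes\cO_\sigma$ induced by $d\varepsilon$. So this
morphism is a subbundle inclusion, and the resulting map $\sigma\to\bbP^{k-1}$ is
\'etale. Since $\bbP^{k-1}$ is simply connected, we get
$H\cong\sigma\cong\bbP^{k-1}$ and $N_{\sigma/U}\cong\cO(-1)$. The sequence
\[
0\longrightarrow\cO_H\longrightarrow\pi_*\cO_U(\sigma)\longrightarrow
\cO_H(-1)\longrightarrow0
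\]
splits, because $H^1(\bbP^{k-1},\cO(1))=0$. Hence $U$ is the blow-up of $\bbP^k$
at a point, with exceptional divisor $\sigma$, and $W\cong\bbP^k$. The fibers of
$\pi$ map onto the lines through $w$, which gives (i). Step 2 gives (ii).
\end{proof}

\section{Degeneracy loci and Pfaff fields}\label{loci}

This section contains two criteria for a subvariety to be a whole component of a
degeneracy locus. The first uses the Kawamata--Viehweg vanishing theorem
\cite[Theorem 4.3.1]{Laz04}: if $B$ is a nef and big line bundle on a projective
manifold $Y$, then $H^i(Y,B^{-1})=0$ for $i<\dim Y$.

\begin{prop}\label{leaf}
Let $\Lambda$ be a projective manifold of dimension $s\geq1$, and let
$g\colon\Lambda\to X$ be a finite morphism. Suppose that $g^*\cF\to g^*T_X$ and
$dg\colon T_\Lambda\to g^*T_X$ have the same image. Then $g(\Lambda)$ is an
irreducible component of $D_s$.
\end{prop}

\begin{proof}
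The rank of $\cF\to T_X$ is at most $s$ along $g(\Lambda)$, with equality at a
general point. Let $Z$ be an irreducible component of $D_s$ containing
$g(\Lambda)$. Then the image $\cG$ of $\cF|_Z\to T_X|_Z$ has rank $s$. We must
show that $\dim Z=s$.

The Grassmannian of rank $s$ quotients of $\cG$ has a unique component dominating
$Z$, and this component is birational to $Z$. Let $Y$ be a resolution of it, and
let $\mu\colon Y\to X$ be the induced morphism. The universal quotient $\cE$ on
$Y$ is a vector bundle of rank $s$. It is the pull-back of $\cG$ modulo torsion,
so it is the image of $\mu^*\cF\to\mu^*T_X$.

By (A2), $\Sym^m\cE\otimes\mu^*A^{-1}$ is globally generated for some $m>0$. So
is its determinant, which has the form $(\det\cE)^{a}\otimes\mu^*A^{-b}$ with
$a,b>0$. Since $\mu^*A$ is nef and big, $\det\cE$ is nef and big.

Resolving a multisection of $\Lambda\times_XY\to\Lambda$, we find a projective
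manifold $\Lambda'$, a generically finite surjection
$h\colon\Lambda'\to\Lambda$, and a morphism $j\colon\Lambda'\to Y$ with
$\mu j=gh$. The images of $j^*\cE$ and of $(gh)^*\cF$ in $(gh)^*T_X$ coincide. By
hypothesis they equal the image of $h^*T_\Lambda\to(gh)^*T_X$, and this last
morphism is injective. We get a surjection $j^*\cE\to h^*T_\Lambda$ of vector
bundles of rank $s$, hence an isomorphism. Thus the differential of $gh$ factors
as
\[
T_{\Lambda'}\longrightarrow j^*\cE\longrightarrow(gh)^*T_X .
\]
Dualizing and taking $s$-th exterior powers, we see that the pull-back of
$s$-forms to $\Lambda'$ factors through the Pfaff field
$\mu^*\Omega^s_X\to(\det\cE)^{-1}$. So the pull-back on cohomology factors as
\[
H^s(X,\Omega^s_X)\longrightarrow H^s\bigl(Y,(\det\cE)^{-1}\bigr)
\longrightarrow H^s(\Lambda',\Omega^s_{\Lambda'}).
\]
The composite is non-zero, because it sends $c_1(A)^s$ to a class of positive
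degree. Therefore the middle group is non-zero, and the vanishing theorem gives
$\dim Z=\dim Y\leq s$.
\end{proof}

The second criterion concerns $s=0$. If $z\in D_0$, then every $\xi\in\cF_z$
vanishes at $z$. It therefore acts on $\fm_z/\fm_z^2$, and we call this
endomorphism the \emph{linear part} of $\xi$.

\begin{prop}\label{zero}
Let $z\in D_0$. If some $\xi\in\cF_z$ has a linear part that is not nilpotent,
then $z$ is an isolated point of $D_0$.
\end{prop}

\begin{proof}
Otherwise, let $\nu\colon C\to X$ be the normalization of a curve in $D_0$
through $z$. For a local section $\eta$ of $\cF$ and a local function $h$, the
function $\eta(h)$ vanishes on $D_0$. By the Leibniz rule, the formula
$\theta(\eta)(dh)=d(\eta(h))$ therefore defines an $\cO_C$-linear morphism
\[
\theta\colon\nu^*\cF\longrightarrow\mathcal{E}nd(\nu^*\Omega^1_X).
\]
At each point it computes the linear part. It factors through the ample vector
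bundle $\cE=\nu^*\cF/\text{torsion}$. For $i\geq1$ the bundle $\cE^{\otimes i}$
is ample \cite[Corollary 6.1.16]{Laz04}, so the morphism
\[
\cE^{\otimes i}\longrightarrow\cO_C,\qquad
\eta_1\otimes\dots\otimes\eta_i\longmapsto
\tr\bigl(\theta(\eta_1)\cdots\theta(\eta_i)\bigr)
\]
is zero. Thus every positive power of the linear part of $\xi$ has trace zero,
and the linear part is nilpotent. This is a contradiction.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a finite set $\Sigma\subset X$ that meets every irreducible component of each
of $D_0,\dots,D_n$. Then choose a point $x\notin D_0\cup\Sigma$ as in (R2), and
let $g\colon\bbP^k\to X$ be given by Proposition~\ref{sweep}. Let
$\cG\subset T_{\bbP^k}$ be the image of $g^*\cF$. It is ample by (A1), and it is
non-zero because $x\notin D_0$.

By Lemma~\ref{projective}, either $\cG=T_{\bbP^k}$ or $\cG=L\otimes\cO(1)$. Put
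$\Lambda=\bbP^k$ in the first case and $\Lambda=\Lambda_L$ in the second, and let
$s=\dim\Lambda$. In both cases the image of
$\cG|_\Lambda\to T_{\bbP^k}|_\Lambda$ is $T_\Lambda$; in the second, this is the
Euler sequence of $\Lambda_L$.

We claim that $g(\Lambda)$ is an irreducible component of $D_s$. For $s\geq1$
this is Proposition~\ref{leaf}, applied to $g|_\Lambda$. Suppose that $\Lambda$
is a single point $\lambda$. Then $z=g(\lambda)$ lies in $D_0$. In affine
coordinates centered at $\lambda$, the sheaf $\cG$ is generated by the radial
field $R=\sum y_i\,\partial/\partial y_i$. Since $\cF_z$ generates $\cG_\lambda$,
some $\xi\in\cF_z$ lifts to $cR$ for a function $c$ with $c(\lambda)=1$. This
means that
\[
g^*\xi(h)=cR(g^*h)\qquad\text{for all }h\in\cO_{X,z}.
\]
Let $\fn$ be the maximal ideal at $\lambda$, and let $i\geq1$ be the largest
integer with $g^*\fm_z\subset\fn^i$. Then $g^*$ induces a non-zero linear map
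$\fm_z/\fm_z^2\to\fn^i/\fn^{i+1}$, which intertwines the linear part of $\xi$
with multiplication by $i$. So $i$ is an eigenvalue of this linear part, and the
claim follows from Proposition~\ref{zero}.

By the claim, $g(\bbP^k)$ meets $\Sigma$. Let $f\colon\bbP^1\to X$ be the
restriction of $g$ to a line joining a preimage of $x$ to a point of
$g^{-1}(\Sigma)$. By (R2), $f^*T_X$ is ample. It also contains
$T_{\bbP^1}=\cO(2)$, so
\[
k+1=\deg f^*T_X\geq n+1 .
\]
As $g$ is finite, we conclude that $k=n$ and that $g$ is surjective. By
Proposition~\ref{sweep}\,(i), the ramification divisor $K_{\bbP^n}-g^*K_X$ has
degree zero, so $g$ is \'etale. Then
$1=\chi(\cO_{\bbP^n})=\deg(g)\cdot\chi(\cO_X)$, and $g$ is an isomorphism.
Finally, Lemma~\ref{projective} shows that $\cF=T_{\bbP^n}$ or
$\cF\cong\cO_{\bbP^n}(1)^{\oplus r}$.
\end{proof}

\end{document}
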